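# The electrostatic soap film bridge: a global branch from the cylinder to the catenoid, and the resonant cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmitz constructed a local branch of stationary soap film bridges near the electrostatically balanced cylinder, for aspect ratios outside an infinite resonant set. We prove that this branch continues to zero voltage and ends at the outer catenoid whenever a catenoid exists. In that case there is a stationary bridge for every voltage between zero and the balanced one. We also determine all solutions near the cylinder, and their stability, at every resonant aspect ratio. Finally, we determine the direction of deflection in the unstable range.

## 1. Introduction

Let $\sigma>0$, $\lambda\ge0$, $q\in(2,\infty)$, and let $X_q=\{u\in W^2_q(-1,1):u(\pm1)=0\}$. For $u\in X_q$ with $|u|<1$, let $\psi$ solve

$$r^{-1}(r\psi_r)_r+\sigma^2\psi_{zz}=0\quad\text{in }\{|z|<1,\ 1+u(z)<r<2\},$$

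with $\psi=0$ on the film $r=1+u(z)$ and $\psi=\ln r/\ln2$ on the rest of the boundary. The stationary problem of [S1] is

$$\mathcal F(\lambda,u):=\sigma\,\partial_z\arctan(\sigma u_z)-\frac1{1+u}+\lambda(1+\sigma^2u_z^2)^{3/2}\,\psi_r(z,1+u)^2=0. \tag{1}$$

Stability refers to the flow $\partial_tu=\mathcal F(\lambda,u)$ in $X_q$. The cylinder $u=0$ solves (1) for $\lambda=\lambda_{cyl}:=(\ln2)^2$.

For $\lambda=0$ the solutions are the catenoids $1+u=\cosh(cz)/\cosh c$, where $\sigma=\cosh(c)/c$. They exist exactly when

$$\sigma\ge\sigma_{crit}:=\cosh(c_*)/c_*=1.5088\ldots,\qquad c_*\tanh c_*=1 .$$

The *outer catenoid* $u_{out}$ is the one with $c\le c_*$.

### Known results

Moulton and Pelesko [MP] studied a simplified ODE model. For (1), the best results I know are due to Schmitz. They involve a threshold $\sigma_{cyl}=2\sqrt{s_0}/\pi$, where $s_0$ is defined in Section 2.

- If $\sigma_{cyl}/\sigma$ is not an integer, an analytic branch $\lambda\mapsto u^\lambda$ of even solutions passes through the cylinder for $|\lambda-\lambda_{cyl}|<\delta$ [S1, Theorem 1.1].
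- This branch is unstable for $\sigma<\sigma_{cyl}$. For $\sigma>\sigma_{cyl}$ it is stable and increases with $\lambda$ [S1, Theorems 1.2, 1.3].
- If $\sigma>\sigma_{crit}$, an analytic branch leaves each catenoid for $0\le\lambda<\delta$ [S2, Theorem 1.1].

In each case $\delta$ is an unquantified small constant. The inequality $\sigma_{cyl}<\sigma_{crit}$ is supported in [S1] by a numerical plot.

### New results

**Theorem 1 (global branch).** *Let $\sigma\ge\sigma_{crit}$. There is a continuous arc of even solutions of (1) in $[0,\lambda_{cyl}]\times X_q$ joining $(\lambda_{cyl},0)$ to $(0,u_{out})$. All its other points satisfy*

$$0<\lambda<\lambda_{cyl},\qquad u_{out}<u<0\ \text{ on }(-1,1),\qquad u_z>0\ \text{ on }(0,1].$$

*In particular, (1) has a solution for every $\lambda\in[0,\lambda_{cyl}]$.*

The range of $\sigma$ is optimal, since no solution exists at $\lambda=0$ when $\sigma<\sigma_{crit}$.

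**Theorem 2 (all resonances).** *Let $\sigma=\sigma_{cyl}/n$ with an integer $n\ge1$, and let $\varphi=\sin(n\pi(z+1)/2)$. Near $(\lambda_{cyl},0)$, the solution set of (1) in $\mathbb R\times X_q$ is as follows.*

*(a) If $n$ is odd, it is one analytic curve of even solutions,*

$$u=\tau\varphi+O(\tau^2),\qquad \frac{\lambda}{\lambda_{cyl}}=1-\kappa\tau^2+O(\tau^3),\qquad \kappa=\frac{3s_0^2-9s_0+1}{6}>0 .$$

*Thus there are two small solutions for $\lambda<\lambda_{cyl}$ and none for $\lambda>\lambda_{cyl}$.*

*(b) If $n$ is even, it is the union of an analytic branch $\lambda\mapsto u^\lambda$ of even solutions and an analytic curve*

$$u=\tau\varphi+O(\tau^2),\qquad \frac{\lambda}{\lambda_{cyl}}=1-\kappa_n\tau^2+O(\tau^4),\qquad\kappa_n>0,$$

*on which $z\mapsto-z$ acts as $\tau\mapsto-\tau$. Thus there are three small solutions for $\lambda<\lambda_{cyl}$ and one for $\lambda>\lambda_{cyl}$.*

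*(c) The solutions with $n=1$ and $\tau<0$ are exponentially asymptotically stable. All the others are unstable, including the cylinder at $\sigma=\sigma_{cyl}$.*

Consequently, the conclusion of [S1, Theorem 1.1] holds **if and only if** $\sigma_{cyl}/\sigma$ is not an odd integer.

**Theorem 3 (deflection in the unstable range).** *Put $\omega=\pi\sigma_{cyl}/(2\sigma)$. For each integer $j\ge1$ there are numbers*

$$(j-\tfrac12)\pi\le\omega_j^-<j\pi<\omega_j^+<(j+\tfrac12)\pi,$$

*with equality on the left exactly when $j=1$, such that the following holds. Let $|\omega-j\pi|<\pi/2$, and let $\lambda$ be close to $\lambda_{cyl}$.*

- *If $\omega\in(\omega_j^-,\omega_j^+)$, then $\partial_\lambda u^\lambda<0$ on $(-1,1)$.*
- *If $\omega\notin[\omega_j^-,\omega_j^+]$, then $\partial_\lambda u^\lambda$ changes sign.*

*In particular, raising the voltage moves the film inwards when $\sigma_{cyl}/2\le\sigma<\sigma_{cyl}$.*

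We also prove that $1.28<\sigma_{cyl}<1.30$. We do not claim that the arc in Theorem 1 is a graph over $\lambda$, or that it is stable throughout.

The main difficulty in Theorem 1 is that the nonlocal force has the wrong sign for a comparison principle. We use instead an inequality for the *integrated* force (Lemma 5), which preserves monotonicity of the profile along the branch. Combining a preserved nodal property with degree theory is a classical strategy, going back to Rabinowitz [R].

## 2. Preliminaries

Put $\ell=\ln2$ and

$$L=1/\sigma,\quad x=z/\sigma,\quad R=1+u,\quad \Psi=\ell\psi,\quad \Lambda=\lambda/\ell^2 .$$

From now on profiles are functions on $(-L,L)$. The potential solves $\mathcal L\Psi:=\Psi_{xx}+\Psi_{rr}+\Psi_r/r=0$ in $\Omega=\{|x|<L,\ R(x)<r<2\}$. It vanishes on the film and equals $\ln r$ on the rest of $\partial\Omega$. Define

$$\theta=\arctan R',\qquad E=|\nabla\Psi|(x,R(x))=\Psi_r(x,R(x))\sec\theta,\qquad \beta=RE\sec\theta .$$

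Equation (1) reads $\theta'=1/R-\Lambda E^2\sec\theta$. It implies

$$(R\sin\theta)'=\sec\theta-\Lambda RE^2,\qquad (R\cos\theta)'=\Lambda RR'E^2. \tag{2}$$

Let $S=-\partial_x^2$ with Dirichlet conditions. We use two groups of facts from Schmitz's papers.

**(F1)** For $u\in X_q$ with $|u|<1$ we have $\Psi\in H^2(\Omega)$. Its pull-back to a fixed rectangle depends analytically on $u$ in $H^2$ [S1, proof of Proposition 3.1]. The pull-back is bounded in $H^2$ when $u$ is bounded in $X_q$ and bounded away from $\pm1$ [S3, Section 3.1].

Since $H^{1/2}(-L,L)$ embeds compactly in every $L_{\tilde q}$ with $\tilde q<\infty$, equation (1) takes the form

$$u=\mathcal K(\Lambda,u):=S^{-1}\big[(1+u'^2)(\Lambda E^2\sec\theta-1/R)\big], \tag{3}$$

where $\mathcal K$ is analytic, and compact on such sets. It also follows that neither the solution set nor its topology depends on $q$.

**(F2)** The linearization of $\mathcal F$ at the balanced cylinder is $-A$, where $A=a(S)$ and

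$$a(s)=s+1-2m(s),\qquad m(s)=\min_{w(1)=1,\ w(2)=0}\int_1^2(w'^2+sw^2)\,r\,dr .$$

The operator $A-S:X_q\to L_q$ is compact, and $-A$ generates an analytic semigroup. The function $a$ is strictly increasing on $[0,\infty)$ and has one zero $s_0>0$.

These statements are in [S1, Sections 3, 4]. To match notation, let $w_s$ be the minimizer. Then $m(s)=-w_s'(1)$, and the functions $h_s$ and $\mu$ of [S1] are $(2-r)/r-w_s$ and $-a$.

We also need the Dirichlet energy $D(\Psi)=\iint_\Omega|\nabla\Psi|^2r\,dr\,dx$. Split $\Psi=\ln r+(\Psi-\ln r)$ in one factor. Green's formula and $\iint_\Omega\Psi_r=2L\ell$ give

$$D(\Psi)=2L\ell+\int_{-L}^L\beta\ln R\,dx. \tag{4}$$

## 3. The linearized operator

Put $a_0=-a(0)=2/\ell-1>1.88$.

**Lemma 4.** *We have $4.05<s_0<4.15$, and hence $1.28<\sigma_{cyl}<1.30$. There are $p\in(0.7,1)$ and a positive measure $\nu$ on $(0,\infty)$ such that, for $0\le s\ne s_0$,*

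$$\frac{a_0}{a(s)}=\frac{p\,s_0}{s-s_0}-\int\frac{s_0b^2}{s+s_0b^2}\,d\nu(b),\qquad \int d\nu=1-p,\qquad\int b^2d\nu=p-\frac{a_0}{s_0}. \tag{5}$$

*Proof.* The function $w_*(r)=\frac12\big((2-r)+(2-r)^4\big)$ satisfies

$$\int_1^2w_*'^2\,r\,dr=\frac{453}{280}<1.62,\qquad\int_1^2w_*^2\,r\,dr=\frac{1159}{5040}<0.23. \tag{6}$$

Hence $a(s)\ge0.54s-2.24$, and $a(4.15)>0$.

The substitution $w=y/\sqrt r$ turns the functional defining $m$ into $\frac12+\int_1^2\big(y'^2+(s-\frac1{4r^2})y^2\big)dr$. Therefore

$$a(s)\le s-2\sqrt{s-\tfrac14}\,\coth\sqrt{s-\tfrac14}\qquad(s>\tfrac14). \tag{7}$$

Since $\sqrt{3.8}\coth\sqrt{3.8}>2.029$, we get $a(4.05)<0$.

Let $(\xi_i,\rho_i)$ be the Dirichlet eigenpairs of $-r^{-1}\partial_r(r\partial_r)$ on $(1,2)$, normalized in $L_2(r\,dr)$. Green's formula gives

$$\int_1^2w_s\rho_i\,r\,dr=\frac{\rho_i'(1)}{s+\xi_i},\qquad m(s)-m(s_0)=(s-s_0)\int_1^2w_sw_{s_0}\,r\,dr .$$

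By Parseval's identity,

$$a(s)=(s-s_0)(1-K(s)),\qquad K(s)=\sum_i\frac{2\rho_i'(1)^2}{(s_0+\xi_i)(s+\xi_i)},$$

and $K(0)=1-a_0/s_0<1$. So $\Phi=1/(1-K)$ is holomorphic off $(-\infty,0]$ and maps the upper half-plane to the lower one. It is positive and bounded on $(0,\infty)$, with limit $1$ at infinity. The representation theorem for Stieltjes functions [SSV, Corollary 7.4] gives

$$\Phi(s)=1+\int_{(0,\infty)}\frac{d\tilde\nu(\xi)}{s+\xi}$$

for a nonzero positive measure $\tilde\nu$. Dividing by $s-s_0$ yields

$$\frac1{a(s)}=\frac{\Phi(s_0)}{s-s_0}-\int\frac{d\tilde\nu(\xi)}{(s_0+\xi)(s+\xi)} .$$

This is the first formula of (5), with $\xi=s_0b^2$ and $p=a_0\Phi(s_0)/s_0$. Setting $s=0$ gives the second. Multiplying by $s$ and letting $s\to\infty$ gives the third.

Finally, $K$ is decreasing, so (7) gives

$$1-K(s_0)\le\frac{a(9.25)}{9.25-s_0}<\frac{3.25}{5.1}<0.64 .$$

Hence $p>1.88/(4.15\cdot0.64)>0.7$. ∎

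Put $k=\sqrt{s_0}$, so that $\omega=kL$. If $\cos\omega\neq0$, then $A$ is invertible on even functions. The implicit function theorem then gives the even branch through the cylinder. Its $\Lambda$-derivative at $\Lambda=1$ is $v=A^{-1}1$. By (5),

$$a_0v(x)=p\Big(\frac{\cos kx}{\cos\omega}-1\Big)+\int\big(c_b(x)-1\big)\,d\nu(b),\qquad c_b(x)=\frac{\cosh bkx}{\cosh b\omega}. \tag{8}$$

Differentiating twice and using the last formula of (5), we obtain

$$-v''\ge1\qquad\text{if }\omega<\pi/2. \tag{9}$$

## 4. The global branch

Let $\mathcal M$ be the set of even $u\in X_4$ with $R(0)\ge\frac12$ and $R'\ge0$ on $[0,L]$. We prove three facts about solutions in $\mathcal M$: their monotonicity is strict when $\Lambda<1$, they are bounded a priori, and at $\Lambda=1$ only the cylinder occurs in the relevant range.

### 4.1 The integrated force

**Lemma 5.** *For every $u\in\mathcal M$ and $0<y\le L$,*

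$$\int_0^yRE^2\,dx\le y .$$

*Consequently, every solution in $\mathcal M$ satisfies $R\sin\theta\ge(1-\Lambda)x$ on $[0,L]$.*

*Proof.* The maximum principle gives $\ln_+r\le\Psi\le\frac12\ln(2r)$, where $\ln_+=\max(\ln,0)$. Thus $U=\Psi-\ln r$ is nonnegative, and $\gamma(x)=2\Psi_r(x,2)$ lies in $[0,1]$.

The function $W=r\Psi_r\in H^1(\Omega)$ solves $\operatorname{div}(r^{-1}\nabla W)=0$ and has nonnegative trace. Hence $\Psi_r\ge0$.

On $\Omega\cap\{x>0\}$, the function $\Psi_x\in H^1$ solves $\mathcal L\Psi_x=0$. It vanishes on $x=0$ and on $r=2$. It equals $-R'\Psi_r\le0$ on the film, and $U_x\le0$ on $x=L$. Hence $\Psi_x\le0$ for $x>0$.

The equation $\mathcal L\Psi=0$ gives the Rellich-type identity

$$\partial_r\Big[r(\Psi_r^2-\Psi_x^2)+\Psi\Psi_r+\frac{\Psi^2}{2r}\Big]+\partial_x\big[(2r\Psi_r+\Psi)\Psi_x\big]=-\frac{\Psi^2}{2r^2}.$$

Integrate it over $\Omega\cap\{0<x<y\}$, which is allowed because $\Psi\in H^2$. The outward flux through the film is $-\int_0^yRE^2dx$. Subtracting the same formula for the cylinder, we find

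$$\int_0^yRE^2dx-y=I_1+I_2,$$

where

$$I_1=\int_0^y\frac{\gamma^2-1+\ell(\gamma-1)}2\,dx+\int_{R(y)}^2\big[(2r\Psi_r+\Psi)\Psi_x\big](y,r)\,dr,$$

$$I_2=\int_0^y\int_{R(x)}^2\frac{\Psi^2-(\ln_+r)^2}{2r^2}\,dr\,dx .$$

For $1\le r\le2$ put $M(r)=\int_0^yU(x,r)\,dx$. Then

$$(rM')'=r|\Psi_x(y,r)|,\qquad M(2)=0,\qquad 2M'(2)=\int_0^y(\gamma-1)\,dx\le0 .$$

So $M$ is nonincreasing. Multiplying its equation by $\ln r$ and integrating gives

$$M(1)=\ell\int_0^y(1-\gamma)\,dx+\int_1^2r\ln r\,|\Psi_x(y,r)|\,dr .$$

The signs established above, together with $\Psi\ge\ln_+r$ and $r\le2$, now give $I_1\le-\frac12M(1)$.

For $r\ge1$ we have $\Psi^2-(\ln r)^2\le(\ell+\ln r)U$. For $r\le1$ we have $\Psi^2\le U(x,1)^2\le\frac\ell2U(x,1)$. Therefore

$$I_2\le M(1)\Big(\int_1^2\frac{\ell+\ln r}{2r^2}\,dr+\frac\ell2\int_{1/2}^1\frac{dr}{2r^2}\Big)=\frac{1+\ell}4\,M(1).$$

Since $\ell<1$, we get $I_1+I_2\le0$. The last assertion follows by integrating the first equation of (2). ∎

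### 4.2 An a priori bound

**Lemma 6.** *For fixed $L$, the solutions in $\mathcal M$ with $0\le\Lambda\le1$ are bounded in $X_4$.*

*Proof.* By (2), $R\cos\theta\ge R(0)\ge\frac12$. So $|R'|\le\sqrt3$ and $|R''|\le C(1+E^2)$. Put $H=1+\|R''\|_{L_4}$. It suffices to prove $E\le CH^{4/9}$, because then $H\le CH^{8/9}$.

Fix $x_0\in[0,L)$, and use polar coordinates $(\rho,\vartheta)$ centred at $(x_0,R(x_0))$. By monotonicity and the slope bound, $\Omega$ lies in the sector $0<\vartheta<4\pi/3$. In this sector,

$$B_1=\rho^{2/3}\cos\big(\tfrac7{10}(\vartheta-\tfrac{2\pi}3)\big)$$

is comparable to $\rho^{2/3}$. Since $\frac7{10}>\frac23$, we have $\mathcal LB_1\le-c\rho^{-4/3}+C\rho^{-1/3}\le0$ in $\Omega$ for $\rho$ below an absolute constant. Moreover $\Psi\le\rho$ on $\partial\Omega$, and $\Psi\le\ell$ everywhere. Comparison gives $\Psi\le C\rho^{2/3}$.

Next put

$$Z=r-R(x_0)-R'(x_0)(x-x_0)+2H\rho^{7/4},\qquad\delta=\varepsilon H^{-4/3},$$

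with a small absolute constant $\varepsilon>0$. Hölder's inequality gives $Z\ge r-R(x)+H\rho^{7/4}$. In $\Omega\cap\{\rho<\delta\}$ we have

$$0<Z\le3\rho,\qquad|\nabla Z|\ge\tfrac12,\qquad|\mathcal LZ|\le CH\rho^{-1/4}.$$

The function $B_2=Z-C_1HZ^{7/4}$ satisfies

$$\mathcal LB_2=\big(1-\tfrac74C_1HZ^{3/4}\big)\mathcal LZ-\tfrac{21}{16}C_1HZ^{-1/4}|\nabla Z|^2 .$$

Choose $C_1$ large and then $\varepsilon$ small. Then $\mathcal LB_2\le0$ and $B_2\ge Z/2$ in this region.

On the film and on the sides $x=\pm L$ we have $\Psi\le2B_2$. On $\rho=\delta$ we have $B_2\ge c\delta$ and $\Psi\le C\delta^{2/3}$. Hence $\Psi\le C\delta^{-1/3}B_2$. Differentiating at $(x_0,R(x_0))$ gives $E(x_0)\le C\delta^{-1/3}\le CH^{4/9}$. ∎

### 4.3 Uniqueness at the balanced voltage

**Lemma 7.** *Let $\sigma\ge\sigma_{crit}$ and $\Lambda=1$. The only solution with $e^{-0.6}\le R\le1$ is $R\equiv1$.*

*Proof.* Put $\eta=-\ln R\in[0,0.6]$. Integrals without limits are over $(-L,L)$. The equation gives

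$$\eta''=-e^{2\eta}+e^{3\eta}\beta^2\sec\theta\ \ge\ -e^{2\eta}-e^{-3\eta}+2\beta .$$

Multiply by $\eta$, integrate, and use (4):

$$0\ge\int\big[\eta'^2-\eta(e^{2\eta}+e^{-3\eta})\big]+2\big(2L\ell-D(\Psi)\big). \tag{10}$$

We bound $D(\Psi)$ by Dirichlet's principle. Put $\alpha=1/(1+3\eta)\in[\frac13,1]$ and $h=\alpha\eta$, so that $h'=\alpha^2\eta'$. The function

$$\tilde\Psi=\begin{cases}\alpha\ln(r/R),&R\le r\le1,\\ \ln r+h\,w_*(r),&1\le r\le2,\end{cases}$$

is Lipschitz and has the same boundary values as $\Psi$. By (6),

$$D(\Psi)-2L\ell\le\int\big[-2h+1.62h^2+0.23h'^2+\alpha^2\eta+J\big],\qquad J=\int_R^1\tilde\Psi_x^2\,r\,dr. \tag{11}$$

At $r=e^{-\xi\eta}$, $0\le\xi\le1$, we have $\tilde\Psi_x=\alpha\eta'(\alpha+(1-\alpha)\xi)$. Chebyshev's integral inequality for oppositely monotone functions gives

$$2J=\alpha^2\eta'^2\int_0^12\eta e^{-2\xi\eta}\big(\alpha+(1-\alpha)\xi\big)^2d\xi\le\alpha^2\eta'^2(1-e^{-2\eta})\frac{1+\alpha+\alpha^2}3 .$$

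Since $1-e^{-2\eta}\le\frac{2\eta}{1+\eta}=\frac{2(1-\alpha)}{1+2\alpha}$, it follows that $2J\le\frac23\alpha^2(1-\alpha)\eta'^2$.

Put $g(\eta)=(e^{2\eta}+e^{-3\eta}-2)/\eta$, with $g(0)=-1$. Insert (11) into (10), and use $1-\alpha=3\alpha\eta$:

$$0\ge\int\Big[\big(1-0.46\alpha^4-\tfrac23\alpha^2(1-\alpha)\big)\eta'^2-\big(g(\eta)+6\alpha-2.76\alpha^2\big)\eta^2\Big].$$

The coefficient of $\eta'^2$ is at least $(1-\frac4{15}\alpha^2)^2$. Indeed, this amounts to

$$\big(0.46+\tfrac{16}{225}\big)\alpha^2+\tfrac23(1-\alpha)\le\tfrac8{15},$$

which holds at $\alpha=\frac13$ and $\alpha=1$, and between them by convexity.

The function $G=\eta(1-\frac4{15}\alpha)$ vanishes at $\pm L$, and $G'=(1-\frac4{15}\alpha^2)\eta'$. Since $\pi^2\sigma_{crit}^2/4>5.6$, Poincaré's inequality gives $\int G'^2\ge5.6\int G^2$. We conclude that

$$0\ge\int\eta^2\big(\Pi(\eta)-g(\eta)\big),\qquad\Pi(\eta)=5.6-9\alpha+3.15\alpha^2 .$$

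Both $\Pi$ and $g$ increase with $\eta$; the latter is a difference quotient of a convex function. The following values therefore show that $\Pi>g$ on $[0,0.6]$.

| Interval | $[0,0.1]$ | $[0.1,0.25]$ | $[0.25,0.4]$ | $[0.4,0.5]$ | $[0.5,0.6]$ |
|---|---|---|---|---|---|
| $\Pi$ at the left end is at least | $-0.25$ | $0.54$ | $1.48$ | $2.15$ | $2.50$ |
| $g$ at the right end is at most | $-0.37$ | $0.49$ | $1.32$ | $1.89$ | $2.48$ |

Hence $\eta\equiv0$. ∎

### 4.4 Proof of Theorem 1

We work with even functions in $X_4$. Put $r_*=1/\cosh c_*=0.552\ldots>e^{-0.6}$. Let $\Sigma$ be the set of even solutions $(\Lambda,u)$ with $0\le\Lambda\le1$, and let

$$\mathcal Z=\{(\Lambda,u)\in\Sigma:\ u\in\mathcal M,\ R(0)\ge r_*\}.$$

By Lemma 6 and (3), $\mathcal Z$ is compact. Its only point with $\Lambda=0$ is $(0,u_{out})$. By Lemma 7, its only point with $\Lambda=1$ is $(1,0)$.

*Step 1: strict inequalities.* Let $(\Lambda,u)\in\mathcal Z$ with $0<\Lambda<1$. Boundary Schauder estimates [GT, Section 8.11] show that $E$ is locally $C^{3/4}$ in $(-L,L)$, so $R$ is locally $C^{2,3/4}$. Lemma 5 gives $R'>0$ on $(0,L]$ and $R''(0)>0$.

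Put $r_0=R(0)$. Hopf's lemma gives $E>0$. By (2), $R'<\sqrt{R^2/r_0^2-1}$ on $(0,L]$. Integration gives $L>r_0\operatorname{arcosh}(1/r_0)$.

The function $r\operatorname{arcosh}(1/r)$ decreases on $[r_*,1]$ and equals $L$ at $r_{out}=1+u_{out}(0)$. Hence $r_0>r_{out}\ge r_*$.

At equal radii, $R$ therefore has smaller slope than the outer catenoid. If the two profiles met in $(0,L)$, they could not both reach radius $1$ at $x=L$. Thus $u_{out}<u<0$ in $(-L,L)$.

*Step 2: every point of $\Sigma$ sufficiently near $\mathcal Z$ has $u\in\mathcal M$.* By the Schauder estimates, convergence in $\Sigma$ implies convergence in $C^1[-L,L]$, and in $C^2$ near $x=0$. At points of $\mathcal Z$ with $\Lambda<1$, including the catenoid, we have $R''(0)>0$ and $R'>0$ on $(0,L]$. These conditions persist under such convergence.

Now consider $(1,0)$. By Lemma 4, $\sigma>\sigma_{cyl}$, so $A$ is invertible. The nearby solutions therefore satisfy $u/(1-\Lambda)\to-v$ in $X_4$ as $\Lambda\uparrow1$.

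The function $U=\Psi-\ln r$ equals $-\ln R$ on the film and vanishes on the rest of the boundary. So $U=O(1-\Lambda)$ in $C^{1,3/4}$ near $(0,R(0))$. By the equation, $u/(1-\Lambda)$ is bounded in $C^{2,3/4}$ near $0$, and hence converges to $-v$ in $C^2$ there. By (9), $u\in\mathcal M$ for $\Lambda$ close to $1$.

*Step 3: connectedness.* Suppose that $(1,0)$ and $(0,u_{out})$ lie in different components of the compact set $\mathcal Z$. Then some compact, relatively open $\mathcal Z_1\subset\mathcal Z$ contains the first point and not the second.

On $\mathcal Z_1$ we have $\Lambda>0$ and $R(0)>r_*$. By Step 2, $\mathcal Z_1$ is relatively open in $\Sigma$. It therefore has a bounded neighbourhood $\mathcal O$, relative to $0\le\Lambda\le1$, whose closure misses $\Lambda=0$ and contains no other solutions.

The Leray–Schauder degree of $I-\mathcal K(\Lambda,\cdot)$ on the slices of $\mathcal O$ is independent of $\Lambda$. It is $0$ at $\Lambda=0$. At $\Lambda=1$ it is $\pm1$, because the only zero is $u=0$ and its linearization $S^{-1}A$ is invertible. This is a contradiction.

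*Step 4: an arc.* By Step 2, $\mathcal Z$ is locally defined by the analytic equation (3) and the inequalities $0\le\Lambda\le1$ and $R(0)\ge r_*$. The linearization of (3) is Fredholm. A Lyapunov–Schmidt reduction therefore identifies $\mathcal Z$ locally with a finite-dimensional semianalytic set.

Such sets can be triangulated [Ło], so they are locally path connected. Hence the components of $\mathcal Z$ are arcwise connected. Together with Steps 1 and 3, this proves Theorem 1. ∎

## 5. The resonant cases: proof of Theorem 2

In this section write $s=s_0$, $m=m(s_0)=(1+s)/2$, and $N=(S+1-A)/2$. Let $\langle\cdot\rangle$ denote the mean over $(-L,L)$. Gradients refer to the pairing $\langle f_1f_2\rangle$.

We have $kL=n\pi/2$. The kernel of $A$ is spanned by $\varphi=\sin k(x+L)$, and $N\varphi=m\varphi$.

### 5.1 The energy and its Taylor expansion

Use the variable $f=\ln R$, and put

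$$\mathcal D(f)=\frac{D(\Psi)}{2L},\qquad\mathcal J(f,\Lambda)=\langle R\sec\theta\rangle-\Lambda\mathcal D(f).$$

Then

$$\mathcal D=\ell+\langle f\beta\rangle,\qquad\nabla\mathcal D=\beta^2\cos^2\theta. \tag{12}$$

The first identity is (4). The second is Hadamard's formula; compare [LW] for a related model.

To verify it, extend a variation $\dot R$ to $Y=\dot R\,(2-r)/(2-R)$, and transport $\Psi$ along $Ye_r$. This preserves the boundary data. By Dirichlet's principle, the derivative of $D$ equals that of the transported energy, namely

$$\iint_\Omega\big[(rY)_r|\nabla\Psi|^2-2r\Psi_r\nabla Y\cdot\nabla\Psi\big]=\iint_\Omega\operatorname{div}\big[rY(|\nabla\Psi|^2e_r-2\Psi_r\nabla\Psi)\big]=\int_{-L}^LRE^2\dot R\,dx .$$

Since $\dot R=R\dot f$, this proves (12). It follows that

$$\nabla\mathcal J=-R^2\cos\theta\;\mathcal F. \tag{13}$$

Subscripts now denote homogeneous Taylor terms in $f$, taken at $\Lambda=1$ for $\mathcal J$. We have $\beta_0=1$. Since $E^2\sec\theta=\beta^2R^{-2}\cos\theta$, fact (F2) gives $\beta_1=Nf$.

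By (12) and Euler's identity,

$$\mathcal D_i=\langle f\beta_{i-1}\rangle,\qquad i\,\mathcal D_i=\langle f\,(\beta^2\cos^2\theta)_{i-1}\rangle .$$

Here $\cos^2\theta=1-f'^2-2ff'^2+\cdots$. Eliminating $\beta_{i-1}$ between the two formulas gives

$$\mathcal D_3=\langle f((Nf)^2-f'^2)\rangle,\qquad\mathcal D_4=\langle f(\beta_1\beta_2-\beta_1f'^2-ff'^2)\rangle .$$

Put $P=\varphi^2$ and $\chi=\cos2k(x+L)$. Then

$$P=\tfrac12(1-\chi),\qquad\varphi'^2=\tfrac s2(1+\chi),\qquad SP=-2s\chi .$$

Differentiating $\mathcal D_3$ gives

$$\nabla\mathcal D_3(\varphi)=m^2P+2mNP-\varphi'^2-SP .$$

By (12), this also equals $2\beta_2(\varphi)+m^2P-\varphi'^2$. Hence $\beta_2(\varphi)=mNP-\frac12SP$, and

$$\mathcal D_4(\varphi)=m^2\langle P\,NP\rangle-\tfrac18(3m+1)s .$$

The cubic and quartic terms of $R\sec\theta$ are

$$\tfrac16f^3+\tfrac32ff'^2\qquad\text{and}\qquad\tfrac1{24}f^4+\tfrac94f^2f'^2-\tfrac18f'^4 .$$

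Using $2N=S+1-A$, we obtain

$$\nabla\mathcal J_3(\varphi)=mAP+F,\qquad F=\tfrac18(d_0+d_1\chi), \tag{14}$$

$$\mathcal J_4(\varphi)=\frac{1+18s-3s^2}{64}-m^2\langle P\,NP\rangle+\frac{(3m+1)s}8. \tag{15}$$

Here, by Lemma 4,

$$d_0=6s-s^2-1\in(6.6,\,7),\qquad d_1=9s^2-18s+1\in(75.7,\,81.4).$$

Now put $\Lambda=1+\epsilon$ and $f=\tau\varphi+\zeta$, with $\langle\zeta\varphi\rangle=0$. The implicit function theorem solves the component of $\nabla\mathcal J=0$ orthogonal to $\varphi$. It gives a unique small analytic $\zeta(\tau,\epsilon)=O(|\epsilon|+\tau^2)$. The small solutions of (1) correspond exactly to the zeros of $\partial_\tau\mathcal E$, where

$$\mathcal E(\tau,\epsilon)=\mathcal J\big(\tau\varphi+\zeta(\tau,\epsilon),\,1+\epsilon\big).$$

### 5.2 Odd $n$

Here $\varphi$ is even, and so is $\zeta$, by uniqueness. We have $\langle\varphi\rangle=2/(n\pi)$ and $\langle\chi\varphi\rangle=-\frac13\langle\varphi\rangle$. Thus $\langle F\varphi\rangle=-\kappa\langle\varphi\rangle$, and $\kappa>0$ because $s>4$. By (14),

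$$\partial_\tau\mathcal E=-\langle\varphi\rangle(\epsilon+\kappa\tau^2)+O(\epsilon^2+|\epsilon\tau|+|\tau|^3).$$

Solving for $\epsilon$ proves (a).

### 5.3 Even $n$

Now $\varphi$ is odd, so reflection shows that $\mathcal E$ is even in $\tau$. Also $\omega$ is a positive multiple of $\pi$, $\chi=\cos2kx$, and $A$ is invertible on even functions. By (14),

$$\zeta(\tau,0)=-\tau^2(mP+A^{-1}F)+O(\tau^3).$$

Consequently

$$\partial_\epsilon\mathcal E(\tau,0)=-\mathcal D(\tau\varphi+\zeta)=-\ell+\tau^2\langle Fv\rangle+O(\tau^3).$$

It follows that

$$\partial_\tau\mathcal E=2\tau\Big[\langle Fv\rangle\,\epsilon+2Q\tau^2+O(\epsilon^2+\tau^4)\Big], \tag{16}$$

where

$$Q=\mathcal J_4(\varphi)-\tfrac12\big\langle(mAP+F)(mP+A^{-1}F)\big\rangle .$$

We show that both coefficients in (16) are negative for every even $n$.

*The sign of $\langle Fv\rangle$.* We have $\langle F\cos kx\rangle=0$, $c_b\le1$, and

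$$\langle\chi c_b\rangle=\frac{b\tanh b\omega}{\omega(b^2+4)}\le\frac1{4\pi}.$$

By (8) and $p>0.7$,

$$8a_0\langle Fv\rangle\le-p\,d_0+(1-p)\frac{d_1}{4\pi}<0 .$$

*The sign of $Q$.* The terms containing $NP$ cancel, since

$$\langle P\,NP\rangle+\tfrac12\langle P\,AP\rangle=\tfrac12\langle P\,(S+1)P\rangle=\frac{4s+3}{16}.$$

Also $\langle PF\rangle=(2d_0-d_1)/32$. Using (15), we get

$$64Q=7s^3-21s^2+s+1-32\langle FA^{-1}F\rangle. \tag{17}$$

To bound the last term, apply (5) and compare $S$ with the Neumann operator $S_{\rm Neu}$. For $\xi>0$,

$$\langle F(S+\xi)^{-1}F\rangle\le\langle F(S_{\rm Neu}+\xi)^{-1}F\rangle ,$$

because the two sides are the maxima of $\langle2Fw-w'^2-\xi w^2\rangle$ over $H^1_0$ and $H^1$, respectively. These terms enter (5) with a minus sign.

For the first term of (5), the even Dirichlet solution of $(S-s)w=F$ differs from $\frac18(-d_0/s+d_1\chi/(3s))$ by a multiple of $\cos kx$. That difference is orthogonal to $F$.

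The functions $1$ and $\chi$ are Neumann eigenfunctions with eigenvalues $0$ and $4s$. Therefore

$$64\langle FA^{-1}F\rangle\ge-\frac{d_0^2}{a_0}+\frac{d_1^2}{2a(4s)} .$$

By (7) and $s<4.15$, we have $0<a(4s)<8.52$. The polynomial in (17) is less than $144$. Hence

$$64Q<144+\frac{7^2}{2\cdot1.88}-\frac{75.7^2}{4\cdot8.52}<-11 .$$

The zeros of (16) thus consist of the line $\tau=0$ and an analytic curve $\epsilon=-\kappa_n\tau^2+O(\tau^4)$, with $\kappa_n=2Q/\langle Fv\rangle>0$. This proves (b).

### 5.4 Stability

As in [S1, Section 5.2], the principle of linearized stability [Lu, Theorems 9.1.2, 9.1.3] applies to stationary solutions near the cylinder. A negative spectral bound gives exponential stability, and an eigenvalue with positive real part gives instability.

If $n\ge2$, then $-A$ has the simple positive eigenvalue $-a(s/n^2)$. It persists under small perturbations, so all nearby solutions are unstable.

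If $n=1$, then $0$ is a simple eigenvalue of $-A$ and all the others are negative. By (13), the linearization at the solution with parameter $\tau$ is $-R^{-2}\sec\theta\,(\nabla^2\mathcal J)\,R^{-1}$. The outer factors do not affect the critical eigenvalue to first order, because $A$ is symmetric and $A\varphi=0$. That eigenvalue is therefore

$$-\frac{2\tau\langle F\varphi\rangle}{\langle\varphi^2\rangle}+O(\tau^2)=4\kappa\langle\varphi\rangle\tau+O(\tau^2).$$

This proves (c) for $\tau\ne0$.

Finally, suppose that the cylinder is stable for $n=1$ and $\Lambda=1$. For small $\tau>0$,

$$\mathcal J(\tau\varphi,1)-\mathcal J(0,1)=-\tfrac13\kappa\langle\varphi\rangle\tau^3+O(\tau^4)<0 .$$

By assumption, the flow starting from $f=\tau\varphi$ stays in a small ball of $X_q$ for all time. By (13),

$$\frac{d}{dt}\mathcal J=-\langle R\cos\theta\,(\partial_tu)^2\rangle .$$

So $\partial_tu\to0$ in $L_2$ along some sequence of times. Since $\partial_tu$ is bounded in $L_q$, the same holds in $L_{\tilde q}$ for $2<\tilde q<q$.

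The flow satisfies $u=\mathcal K(1,u)-S^{-1}[(1+u'^2)\partial_tu]$. By compactness of $\mathcal K$, a subsequence converges in $X_{\tilde q}$ to a small stationary solution with energy below $\mathcal J(0,1)$. But by (a), the cylinder is the only small solution at $\Lambda=1$. This contradiction proves (c). ∎

## 6. Proof of Theorem 3

By (8), $a_0v(x)=V_\omega(k|x|)$, where

$$V_\omega(y)=p\Big(\frac{\cos y}{\cos\omega}-1\Big)+\int\Big(\frac{\cosh by}{\cosh b\omega}-1\Big)d\nu(b),\qquad0\le y\le\omega .$$

Fix $j\ge1$ and consider $|\omega-j\pi|<\pi/2$. Call $\omega$ *good* if $V_\omega\le0$. Call it *strictly good* if $V_\omega<0$ on $[0,\omega)$ and $V_\omega'(\omega)>0$. Being strictly good is an open condition, and $j\pi$ is strictly good.

We claim that if $\omega$ is good, then every $\tilde\omega$ strictly between $\omega$ and $j\pi$ is strictly good.

*Case $\omega<\tilde\omega<j\pi$.* Since $\tan\tilde\omega<0$, we have $V_{\tilde\omega}'(\tilde\omega)>0$. Let $0\le y<\tilde\omega$. If $\cos y/\cos\tilde\omega\le1$, then $V_{\tilde\omega}(y)<0$. Otherwise $y<\omega$, and termwise comparison gives $V_{\tilde\omega}(y)<V_\omega(y)\le0$.

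For $j=1$ the first alternative always holds. So every value in $(\pi/2,\pi]$ is strictly good.

*Case $j\pi<\tilde\omega<\omega$.* For $0<d\le\pi/2$ and $\xi\in[\tilde\omega,\omega]$,

$$\frac{\partial}{\partial\xi}\big[V_\xi(\xi-d)\big]=\frac{p\sin d}{\cos^2\xi}-\int\frac{b\sinh bd}{\cosh^2b\xi}\,d\nu(b)\ge\Big(\frac{2p}\pi-\frac{2(1-p)}{\pi^2}\Big)d\ge\frac d3 .$$

Here we used $\sinh bd\le bd\cosh b\xi$ and $\cosh b\xi\ge b^2\xi^2/2$. Thus

$$V_{\tilde\omega}(\tilde\omega-d)\le-(\omega-\tilde\omega)\,d/3 .$$

This gives the strict endpoint derivative, and negativity on $[j\pi,\tilde\omega)$. For $y\le j\pi$ we have $V_{\tilde\omega}(y)\le V_{\tilde\omega}(j\pi)<0$. The claim follows.

Let $\omega_j^-$ and $\omega_j^+$ be the infimum and supremum of the good values. As $\omega\uparrow(j+\frac12)\pi$, we have $V_\omega(j\pi)\to+\infty$. For $j\ge2$ and $\omega\downarrow(j-\frac12)\pi$, we have $V_\omega((j-2)\pi)\to+\infty$. This gives the stated inequalities for $\omega_j^\pm$.

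Every $\omega\in(\omega_j^-,\omega_j^+)$ is strictly good. Outside the closed interval, $V_\omega$ takes a positive value, while $V_\omega(\pi/2)<0$. Both conclusions pass to $\partial_\lambda u^\lambda$ for $\lambda$ near $\lambda_{cyl}$, because this function vanishes at the endpoints and tends to $v/\ell^2$ in $C^1$. ∎
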